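\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\tp}{\mathsf{T}}

\title{Microreversibility and the complete set of constraints\\ on nonlinear transport in magnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Microreversibility constrains the currents that cross an open system in a magnetic field through a fluctuation relation, which generates a hierarchy of relations between the statistical cumulants and their nonlinear responses. We prove the converse. Every smooth function that is normalized, is concave in the counting parameters and obeys the fluctuation relation is the cumulant generating function of a microreversible Hamiltonian system. The same system serves for all the temperatures and chemical potentials of the reservoirs. Consequently, every solution of the hierarchy with a positive definite equilibrium noise matrix is realized, at all orders at once, and we obtain the exact number of independent quantities. We also show that the first $k$ cumulants, as functions of the affinities, obey no general equality other than finitely many equilibrium relations of total order at most $2k$. For the mean currents, only the second law and the Onsager-Casimir relations remain.
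\end{abstract}

\section{Introduction}

Reversing time maps the motion of charged particles in a magnetic field $B$ onto a possible motion in the field $-B$. This property, known as microreversibility, holds whatever the interactions between the particles. Its consequences for transport are thus shared by very different open systems, and it is natural to ask for the full list of these consequences.

In the linear regime, microreversibility gives the Onsager-Casimir relations \cite{Ons,Cas}. In the nonlinear regime, it connects the response coefficients to the fluctuations of the currents \cite{BK,Str}. For steady states these connections are contained in the \textit{fluctuation relation} (FR) obeyed by the generating function of the cumulants \cite{AG07,SU08,AGMT}, and the first of them have been studied experimentally \cite{Nak}. Barbier and Gaspard analyzed the resulting hierarchy at all orders, without \cite{BG18} and with \cite{BG19} a magnetic field. Their main result in \cite{BG19} expresses the cumulants and their responses in terms of the field-symmetric parts of the even cumulants, the field-antisymmetric parts of the odd ones, and the responses of both. They later derived these expressions directly from a form of the FR involving Euler polynomials \cite{BG20a}, and tested them on Aharonov-Bohm rings \cite{BG20b}.

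These works determine what follows from the FR. They do not show that the remaining quantities can be varied independently in any dynamics, so that microreversibility could still impose other equalities or inequalities. Such constraints do appear under stronger hypotheses. Examples are the uncertainty relation for Markov jump processes \cite{BS,Gin}, the bounds on the Onsager matrix of noninteracting conductors \cite{BSS}, and the FR without field reversal for suitably symmetric systems \cite{CRB}.

The purpose of this paper is to prove that microreversibility alone imposes no other constraint on a smooth generating function. For every such function that is normalized, concave and compatible with the FR, we construct a time-independent microreversible Hamiltonian that produces it exactly. We deduce that the nonlinear coefficients allowed by the FR can take arbitrary values. We also characterize the first $k$ cumulants as functions of the affinities, arbitrarily far from equilibrium and up to degenerate cases.

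The closest converse results that we know of belong to the resource theory of thermodynamics. There, Gibbs-preserving stochastic maps are implemented by energy-conserving permutations of the states of a bath \cite{Jan,HO}, including in the presence of fluctuating work \cite{AMOP}. The bath is tailored to one given temperature, so that these results give no control on derivatives with respect to the affinities. The difficulty in response theory is that a single Hamiltonian must produce the prescribed statistics for all the states of the reservoirs. We overcome it by letting each collision estimate the temperatures and chemical potentials from the incoming state, while keeping the dynamics exactly reversible. The estimation uses Bernstein polynomials, as in the Bernoulli factories of probability theory \cite{KO}. We also borrow the permutations of \cite{Jan,HO}, the framework of collision models \cite{Cic}, and the moving pointer of \cite{Hepp,MSK}.

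The FR is recalled in section~\ref{s:FR} and written in terms of the cumulants in section~\ref{s:cum}. Section~\ref{s:chain} introduces the Hamiltonians. The converse of the FR is proved in section~\ref{s:real}, and its consequences for response theory are drawn in section~\ref{s:indep}. We conclude in section~\ref{s:conc}.

\section{Fluctuation relation and admissible generating functions}\label{s:FR}

We consider $r\geqslant2$ reservoirs, each exchanging $s$ conserved quantities, which we call charges. The main case is $s=2$, for energy and particle number. The charges $\hat X_j$ of reservoir $j$ are then conjugate to
\[
\theta_j=\Big(-\frac{1}{k_{\rm B}T_j},\ \frac{\mu_j}{k_{\rm B}T_j}\Big),
\]
where $T_j$ is its temperature and $\mu_j$ its chemical potential. The reservoirs start in the grand-canonical state proportional to $\exp(\sum_j\theta_j\cdot\hat X_j)$. The vector $\theta=(\theta_1,\dots,\theta_r)$ ranges over an open set $\Omega\subseteq\R^{rs}$, for instance the set of positive temperatures. The affinities $A_j=\theta_j-\theta_r$, $j<r$, form a vector $A$ with $\chi=s(r-1)$ components.

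The total Hamiltonian does not depend on $\theta$. Microreversibility means that
\begin{equation}\label{micro}
\hat\Theta\hat H(B)\hat\Theta^{-1}=\hat H(-B)
\end{equation}
for an antiunitary operator $\hat\Theta$ that leaves the charges $\hat X_j$ unchanged. The charges are measured at times $0$ and $t$, and $\Delta\in\R^\chi$ collects the amounts lost by the reservoirs $j<r$. The cumulant generating function (GF) is
\begin{equation}\label{defQ}
Q(\lambda,\theta;B)=\lim_{t\to\infty}Q_t(\lambda,\theta;B),\qquad
Q_t=-\frac1t\ln\big\langle e^{-\lambda\cdot\Delta}\big\rangle ,
\end{equation}
where $\lambda\in\R^\chi$ denotes the counting parameters. This is the setting of \cite{BG19}, except that we also keep the dependence on the state $\theta_r$ of the reference reservoir. The GF has three general properties:
\begin{gather}
Q(0,\theta;B)=0,\label{norm}\\
Q\ \text{is concave in }\lambda,\label{conc}\\
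Q(\lambda,\theta;B)=Q(A-\lambda,\theta;-B).\label{FR}
\end{gather}
The first is the normalization of probability, the second follows from H\"older's inequality, and the third is the FR \cite{SU08,AGMT}.

A smooth (i.e.\ $C^\infty$) function on $\R^\chi\times\Omega\times\R^3$ that satisfies \eqref{norm}--\eqref{FR} will be called \textit{admissible}. It is \textit{strictly} admissible if its Hessian in $\lambda$ is negative definite everywhere. With the notation $f^*(\lambda,\theta)=f(A-\lambda,\theta)$, the FR reads $Q(B)=Q(-B)^*$.

At a single value of the field, \eqref{norm} and \eqref{FR} imply that $Q$ vanishes at $\lambda=A$, which is the global detailed balance relation of \cite{FB}. We denote by $\mathcal V$ the space of smooth functions of $(\lambda,\theta)$ that vanish at $\lambda=0$ and at $\lambda=A$, and by $\mathcal C$ the cone of those that are concave in $\lambda$. For a compact set $K$, the norm $\|f\|_{N,K}$ is the maximum over $K$ of the moduli of the derivatives of $f$ up to order $N$. These derivatives are never taken with respect to $B$.

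\section{Statistical cumulants and reciprocity}\label{s:cum}

The cumulants $Q_{\alpha_1\cdots\alpha_m}(\theta;B)$ are the derivatives of $Q$ with respect to $\lambda_{\alpha_1},\dots,\lambda_{\alpha_m}$ at $\lambda=0$. Thus $J_\alpha=Q_\alpha$ are the mean currents and $-Q_{\alpha\beta}$ is the noise matrix. Their responses $Q_{\ba,\bb}(B)$, with $\ba=\alpha_1\cdots\alpha_m$ and $\bb=\beta_1\cdots\beta_n$, are obtained by differentiating with respect to $A_{\beta_1},\dots,A_{\beta_n}$ at $A=0$ and fixed $\theta_r$. We call $m+n$ the total order. The hierarchy studied in \cite{BG19} is
\begin{equation}\label{hier}
Q_{\ba,\bb}(B)=(-1)^m\sum_{I\subseteq\{1,\dots,n\}}Q_{\ba\bb_I,\bb_{I^c}}(-B),\qquad Q_{\,,\bb}=0,
\end{equation}
where $\bb_I$ lists the subscripts whose positions are in $I$, and $I^c$ is the complement of $I$.

It is convenient to rewrite it with the variables $u=\lambda$ and $v=A-\lambda$, which the FR exchanges. Let $L_{\ba|\bb}$ be the derivative of $Q$ with respect to $u_{\alpha_1},\dots,u_{\alpha_p}$ and $v_{\beta_1},\dots,v_{\beta_q}$ at $u=v=0$. Since $\partial_u=\partial_\lambda+\partial_A$ and $\partial_v=\partial_A$, we have
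\begin{equation}\label{LQ}
L_{\ba|\bb}=\sum_{I\subseteq\{1,\dots,p\}}Q_{\ba_I,\ba_{I^c}\bb},\qquad
Q_{\ba,\bb}=\sum_{I\subseteq\{1,\dots,p\}}(-1)^{p-|I|}L_{\ba_I|\ba_{I^c}\bb}.
\end{equation}
The hierarchy \eqref{hier} is therefore equivalent to
\begin{equation}\label{recip}
L_{\ba|\bb}(B)=L_{\bb|\ba}(-B),\qquad L_{\,|\bb}=0 .
\end{equation}
This is only a linear change of variables in known relations. Its advantage is that $L_{\ba|\bb}$ involves no cumulant of order higher than $p$. For $p,q\leqslant1$, equation \eqref{recip} gives
\begin{equation}\label{low1}
Q_\alpha=0,\qquad Q_{\alpha,\beta}(B)=Q_{\beta,\alpha}(-B)
\end{equation}
at equilibrium, the second equality being the Onsager-Casimir relation. For $p,q\leqslant2$ it gives in addition
\begin{align}
Q_{\alpha\beta}+Q_{\alpha,\beta}+Q_{\beta,\alpha}&=0,\label{low2}\\
\big[Q_{\alpha\beta,\gamma}+Q_{\alpha,\beta\gamma}+Q_{\beta,\alpha\gamma}\big](B)&=Q_{\gamma,\alpha\beta}(-B),\label{low3}\\
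\big[Q_{\alpha\beta,\gamma\delta}+Q_{\alpha,\beta\gamma\delta}+Q_{\beta,\alpha\gamma\delta}\big](B)&=
\big[Q_{\gamma\delta,\alpha\beta}+Q_{\gamma,\alpha\beta\delta}+Q_{\delta,\alpha\beta\gamma}\big](-B).\label{low4}
\end{align}
These are low-order relations of the kind discussed in \cite{SU08,AGMT,BG19}. We shall see in section~\ref{s:indep} that no other general equality connects the mean currents and the noise, at any order.

\section{Microreversible collision chains}\label{s:chain}

Here we define the systems used in the proofs. We first describe a single collision, and then assemble many collisions into a time-independent Hamiltonian.

\subsection{Collisions}

A \textit{unit} is a finite-dimensional quantum system with $s$ commuting integer-valued charges, energy being counted in multiples of a fixed quantum. A \textit{collision} consists of $r$ units, one from each reservoir, together with a unitary operator $U$ on their tensor product that commutes with the total charges $\sum_j\hat X_j$.

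We fix a product basis of charge eigenstates $|\omega\rangle$, with charges $a(\omega)\in\Z^{rs}$. A transition $\omega\to\omega'$ transfers the vector $\Delta\in\Z^\chi$ defined by
\[
a(\omega)-a(\omega')=\iota\Delta,\qquad \iota\Delta=\Big(\Delta_1,\dots,\Delta_{r-1},-\sum_{j<r}\Delta_j\Big).
\]
Note that $\theta\cdot\iota\Delta=A\cdot\Delta$. The GF of the collision is
\begin{equation}\label{Gamma}
\Gamma_U(\lambda,\theta)=-\ln\frac{\sum_{\omega,\omega'}|U_{\omega'\omega}|^2\,e^{\theta\cdot a(\omega)-\lambda\cdot\Delta}}{\sum_\omega e^{\theta\cdot a(\omega)}} .
\end{equation}
It is concave in $\lambda$ and vanishes at $\lambda=0$. Exchanging $\omega$ and $\omega'$ in \eqref{Gamma} gives the first of the identities
\begin{equation}\label{Gprop}
\Gamma_{U^\tp}=\Gamma_U^*,\qquad \Gamma_{U\otimes U'}=\Gamma_U+\Gamma_{U'},
\end{equation}
where $U^\tp$ is the transpose. The second expresses the independence of different units. In particular, $\Gamma_U\in\mathcal C$.

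\subsection{The Hamiltonian}

A \textit{channel} is made of a pointer, i.e.\ a particle on a line with linear dispersion, and of sites at integer positions $\pm x_m$, with $0<x_1<x_2<\cdots$. Each of the two sites $\pm x_m$ carries its own units and a copy of a collision $U_m(B)$. The sites are truncated beyond a large distance, and the truncation is removed before $t\to\infty$. Let $\hat W(B)$ be the unitary operator that, when the pointer is at $x$, applies the collisions of all the sites to the left of $x$. Setting $\hbar=1$, we define
\[
\hat H_{\rm c}(B)=\nu(B)\,\hat W(B)\,\hat p\,\hat W(B)^\dagger ,
\]
where $\hat p=-i\partial_x$ and $\nu(B)\geqslant0$ is a velocity. This operator is self-adjoint, being unitarily equivalent to $\nu\hat p$. It describes free motion between the sites, with the matching condition $\psi(x^+)=U\psi(x^-)$ at each site.

Every channel is accompanied by a twin. The twin is a second copy of the pointer and of the units, with the Hamiltonian $\overline{\hat H_{\rm c}(-B)}$, where the bar denotes complex conjugation in the basis $|x,\omega\rangle$. A \textit{collision chain} is a finite set of such pairs, with
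\begin{equation}\label{H}
\hat H(B)=\hat H_0+\sum_{\rm c}\Big[\hat H_{\rm c}(B)\otimes1+1\otimes\overline{\hat H_{\rm c}(-B)}\Big].
\end{equation}
Reservoir $j$ is the collection of all the units labelled $j$, and $\hat H_0$ is the energy of all the units. The terms of \eqref{H} commute with each other. The total charges are conserved, so that the pointers supply no energy. Taking for $\hat\Theta$ the complex conjugation followed by the exchange of each channel with its twin, we see that \eqref{micro} holds. All the pointers start with the same real and even wave function, supported in $|x|<1/2$.

The dynamics is solved by $e^{-i\hat H_{\rm c}t}=\hat We^{-i\nu\hat pt}\hat W^\dagger$. The pointer moves from $x$ to $x+\nu t$ and applies the collisions of the sites that it crosses. Let $\kappa$ be the number of sites with $0<x_m\leqslant\nu(B)t-1/2$. These sites are certainly crossed. The next one is crossed with some probability $z$, independent of $\lambda$ and $\theta$, and no other site is crossed. The channel thus contributes to $tQ_t$ the amount
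\begin{equation}\label{Ft}
\mathcal F_t(B)=\sum_{m=1}^{\kappa}\Gamma_{U_m(B)}-\ln\Big(1-z+z\,e^{-\Gamma_{U_{\kappa+1}(B)}}\Big).
\end{equation}
The twin pointer moves to the left at the speed $\nu(-B)$ and applies the operators $U_m(-B)^\tp$. By \eqref{Gprop}, we obtain
\begin{equation}\label{Qt}
tQ_t(B)=\sum_{\rm c}\big[\mathcal F_t(B)+\mathcal F_t(-B)^*\big],
\end{equation}
which obeys the FR at all times.

We call the chain \textit{homogeneous} if, in each channel, $x_m=m$ and all the sites carry the same field-independent collision $U_{\rm c}$. Equations \eqref{Ft} and \eqref{Qt} then give
\begin{equation}\label{Qhom}
Q(B)=\sum_{\rm c}\big[\nu_{\rm c}(B)\,\Gamma_{U_{\rm c}}+\nu_{\rm c}(-B)\,\Gamma_{U_{\rm c}}^*\big].
\end{equation}

\section{Realization of the generating function}\label{s:real}

We now prove the converse of the FR. The main step, taken in subsection~\ref{ss:one}, is to approximate any element of $\mathcal C$ by the GF of a single collision. The approximation is turned into exact statements in subsections~\ref{ss:exact} and~\ref{ss:hom}.

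\subsection{Approximation by a single collision}\label{ss:one}

We begin by replacing the GF with a family of probability distributions. Let $e_\alpha$ denote the unit vectors of $\Z^\chi$.

\begin{lemma}\label{l:dist}
Let $f\in\mathcal C$, a compact set $K\subset\R^\chi\times\Omega$, an order $N$ and $\epsilon>0$ be given. There exist an integer $n\geqslant1$, a finite set $S=-S\subset\Z^\chi$ containing $0$ and the $e_\alpha$, and smooth functions $P_\Delta(\theta)>0$, $\Delta\in S$, defined near the projection of $K$ on $\Omega$, such that
\begin{equation}\label{IFT}
\sum_{\Delta\in S}P_\Delta=\sum_{\Delta\in S}P_\Delta\,e^{-A\cdot\Delta}=1
\end{equation}
and $\big\|f+n^{-1}\ln\sum_\Delta P_\Delta e^{-\lambda\cdot\Delta}\big\|_{N,K}<\epsilon$.
\end{lemma}

The proof relies on Laplace's method and is given in the appendix. The next lemma shows that \eqref{IFT} is the only obstruction to producing the whole family with one collision.

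\begin{lemma}\label{l:coll}
Let $S$ be as above, and let smooth functions $P_\Delta>0$ satisfy \eqref{IFT} near a compact set $K'\subset\R^{rs}$. For any $N$ and $\epsilon>0$, there is a collision whose transfers belong to $S$ and whose transfer probabilities differ from the $P_\Delta$ by less than $\epsilon$ in the norm $\|\cdot\|_{N,K'}$. Its unitary operator is a permutation of the basis.
\end{lemma}

\begin{proof}
We proceed in four steps, writing $y_\alpha=e^{-A_\alpha}$, $y^\Delta=e^{-A\cdot\Delta}$ and $S'=S\setminus\{0\}$.

(i) \textit{Reduction to polynomial identities.} Let $0\leqslant\zeta\leqslant1$ be a smooth cutoff, equal to $1$ near $K'$, with compact support in the domain of the $P_\Delta$. The functions $\tilde P_\Delta=\zeta P_\Delta$, $\Delta\in S'$, are smooth on $\R^{rs}$ and solve
\begin{equation}\label{syz}
\sum_{\Delta\in S'}\tilde P_\Delta\,(y^\Delta-1)=0 .
\end{equation}
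We claim that $\tilde P$ is a finite sum
\begin{equation}\label{decomp}
\tilde P_\Delta=\sum_\ell h_\ell(\theta)\,\pi_{\ell,\Delta}(y),
\end{equation}
where the $h_\ell$ are smooth with compact support, and each $\pi_\ell$ is a solution of \eqref{syz} whose components are Laurent polynomials in $y$.

Put $w_\alpha=y_\alpha-1$. Telescoping along a lattice path from $0$ to $\Delta$ gives $y^\Delta-1=\sum_\alpha c_{\Delta\alpha}(y)w_\alpha$, with Laurent polynomials $c_{\Delta\alpha}$. If $\mathbf 1_\Delta$ denotes the basis vectors of $\R^{S'}$, the vectors
\[
\pi^\Delta=\mathbf 1_\Delta-\sum_\alpha c_{\Delta\alpha}\mathbf 1_{e_\alpha},\qquad
\pi^{\alpha\beta}=w_\beta\mathbf 1_{e_\alpha}-w_\alpha\mathbf 1_{e_\beta}
\]
thus solve \eqref{syz}. We have $\tilde P-\sum_\Delta\tilde P_\Delta\pi^\Delta=\sum_\alpha\gamma_\alpha\mathbf 1_{e_\alpha}$, with smooth functions $\gamma_\alpha$ such that $\sum_\alpha w_\alpha\gamma_\alpha=0$. We use $(w,\theta_r)\in(-1,\infty)^\chi\times\R^s$ as coordinates and write $\partial_\alpha=\partial/\partial w_\alpha$. Differentiating the last identity gives $\sum_\beta w_\beta\partial_\alpha\gamma_\beta=-\gamma_\alpha$, and hence
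\[
\frac{d}{d\sigma}\big[\sigma\gamma_\alpha(\sigma w)\big]=\sigma\sum_\beta w_\beta\,(\partial_\beta\gamma_\alpha-\partial_\alpha\gamma_\beta)(\sigma w).
\]
Integrating over $0\leqslant\sigma\leqslant1$, we find $\gamma_\alpha=\sum_\beta b_{\alpha\beta}w_\beta$ with smooth coefficients $b_{\alpha\beta}=-b_{\beta\alpha}$. Therefore $\sum_\alpha\gamma_\alpha\mathbf 1_{e_\alpha}=\sum_{\alpha<\beta}b_{\alpha\beta}\pi^{\alpha\beta}$. Multiplying all the coefficients by a cutoff equal to $1$ on the support of $\zeta$ proves \eqref{decomp}.

(ii) \textit{The units.} For each of its charges, each unit contains $M$ two-level systems whose upper level carries one quantum of this charge only. The number of basis states with charges $a\in\Z^{rs}$ is $g(a)=\prod_i\binom{M}{a_i}$, and the partition function is $Z=\prod_i(1+e^{\theta_i})^M$, where $i$ now labels the $rs$ components. A state with charges $a$ provides the estimate $\vartheta_i(a)=\ln[a_i/(M-a_i)]$ of $\theta_i$.

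For a smooth function $h$ with compact support, we set $[h](a)=g(a)h(\vartheta(a))$ if $0<a_i<M$ for all $i$, and $[h](a)=0$ otherwise. We also define
\[
\mathcal B_Mh(\theta)=Z^{-1}\sum_a[h](a)\,e^{\theta\cdot a}.
\]
In the variables $(1+e^{-\theta_i})^{-1}$, this is the Bernstein polynomial of a smooth function on the cube $[0,1]^{rs}$. Hence $\mathcal B_Mh\to h$ as $M\to\infty$, with all derivatives and uniformly on compact sets. Indeed, the derivatives of a Bernstein polynomial are binomial averages of difference quotients of the function, up to factors tending to $1$, and the law of large numbers applies uniformly \cite{Lor}.

Let $(\tau^\Delta\varphi)(a)=\varphi(a+\iota\Delta)$. For a Laurent polynomial $\pi(y)$, the operator $\pi(\tau)$ is obtained by replacing each $y^\Delta$ with $\tau^\Delta$. It has the two properties
\begin{align}
Z^{-1}\sum_a\big(\pi(\tau)[h]\big)(a)\,e^{\theta\cdot a}&=\pi(y)\,\mathcal B_Mh(\theta),\label{shift1}\\
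\big(\pi(\tau)[h]\big)(a)&=g(a)\big\{(\pi h)(\vartheta(a))+O(1/M)\big\}.\label{shift2}
\end{align}
The first follows by shifting $a$. The second follows from the ratio $(M-a_i)/(a_i+1)=e^{-\vartheta_i(a)}+O(1/M)$ of consecutive binomial coefficients. It is uniform in $a$, because for large $M$ its left-hand side vanishes unless $\vartheta(a)$ lies in a prescribed compact neighborhood of the support of $h$.

(iii) \textit{A balanced flow.} Let $0\leqslant\zeta'\leqslant1$ be smooth, compactly supported and equal to $1$ near the supports of the $h_\ell$. For $\delta>0$, we define
\begin{equation}\label{flow}
\varphi_\Delta=\sum_\ell\pi_{\ell,\Delta}(\tau)[h_\ell]+\delta\,(1+\tau^{-\Delta})[\zeta']\quad(\Delta\in S'),\qquad
\varphi_0=g-\sum_{\Delta\in S'}\varphi_\Delta .
\end{equation}
Each $\pi_\ell$ solves \eqref{syz} as a polynomial identity. Moreover, $\sum_{S'}(\tau^\Delta-1)(1+\tau^{-\Delta})=0$ because $S'=-S'$. It follows that $\sum_{S'}(\tau^\Delta-1)\varphi_\Delta=0$, so that the equations
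\begin{equation}\label{bal}
\sum_{\Delta\in S}\varphi_\Delta(a)=g(a)=\sum_{\Delta\in S}\varphi_\Delta(a+\iota\Delta)
\end{equation}
hold exactly for all $a$.

We next check that the $\varphi_\Delta$ are nonnegative if $\delta$ is small and then $M$ is large. Where the sum over $\ell$ in \eqref{flow} is nonzero, \eqref{decomp} and \eqref{shift2} give $\varphi_\Delta/g\geqslant\tilde P_\Delta+\delta-O(1/M)>0$. Elsewhere only the second term remains, and it is nonnegative. Finally,
\[
\sum_{\Delta\in S'}\varphi_\Delta/g\leqslant\zeta(1-P_0)+O(\delta)+O(1/M)<1,
\]
since $P_0$ has a positive minimum on the support of $\zeta$. Thus $\varphi_0\geqslant0$ as well.

By \eqref{decomp} and \eqref{shift1}, we have for $\Delta\in S'$
\begin{equation}\label{prob}
Z^{-1}\sum_a\varphi_\Delta(a)\,e^{\theta\cdot a}\ \xrightarrow[M\to\infty]{}\ \tilde P_\Delta+\delta(1+y^{-\Delta})\zeta'
\end{equation}
with all derivatives. We fix $\delta$ and $M$ so that the left-hand side is within $\epsilon$ of $P_\Delta$ in the norm $\|\cdot\|_{N,K'}$ for every $\Delta\in S$. The case $\Delta=0$ follows from normalization.

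(iv) \textit{The permutation.} The nonnegative solutions of \eqref{bal} form a polytope with rational vertices. We may thus replace $\varphi$ with a nearby rational solution, with a common denominator $D$, while keeping the previous bound. We add to one unit a $D$-dimensional factor that carries no charge, so that $Dg(a)$ basis states now have the charges $a$. By \eqref{bal}, there is a permutation of the basis that sends exactly $D\varphi_\Delta(a)$ of them to states with the charges $a-\iota\Delta$, for all $a$ and $\Delta$. It conserves the total charges, and its transfer probabilities are given by the left-hand side of \eqref{prob}.
\end{proof}

We combine the two lemmas by first fixing $n$ and $S$ with lemma~\ref{l:dist}. Since $\sum_\Delta P_\Delta e^{-\lambda\cdot\Delta}$ is bounded away from zero on $K$, its logarithm can then be approximated as closely as desired with lemma~\ref{l:coll}. We have thus proved

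\begin{proposition}\label{p:dense}
For any $f\in\mathcal C$, compact set $K$, order $N$ and $\epsilon>0$, there are a collision $U$ and an integer $n\geqslant1$ such that $\|f-\Gamma_U/n\|_{N,K}<\epsilon$.
\end{proposition}

\subsection{Exact realization}\label{ss:exact}

We can now establish our main result.

\begin{theorem}\label{t:main}
Every admissible function $Q$ is the cumulant GF of a collision chain, for all $\lambda\in\R^\chi$, $\theta\in\Omega$ and $B\in\R^3$. The convergence $Q_t\to Q$ holds with all the derivatives in $\lambda$ and $\theta$, uniformly on compact sets.
\end{theorem}

Since \eqref{norm}--\eqref{FR} are necessary, they characterize the smooth GFs of microreversible systems.

\begin{proof}
Let $K_1\subset K_2\subset\cdots$ be compact sets whose interiors cover $\R^\chi\times\Omega$. We denote by $\|\cdot\|_i$ the supremum of $\|\cdot\|_{i,K_i}$ over $|B|\leqslant i$. We first construct, for each $i$, a collision $U^{(i)}(B)$ that depends smoothly on $B$ and an integer $n_i\geqslant1$ such that
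\begin{equation}\label{stage}
\big\|Q/2-\Gamma_{U^{(i)}}/n_i\big\|_i<1/i .
\end{equation}
For each $B$, the function $Q(B)/2$ belongs to $\mathcal C$. We apply proposition~\ref{p:dense} at finitely many fields and use a partition of unity in $B$. This gives collisions $U_\ell$ and smooth functions $0\leqslant c_\ell(B)\leqslant1$ with $\|Q/2-\sum_\ell c_\ell\Gamma_{U_\ell}\|_i<1/(2i)$.

We write $U_\ell=e^{-iV_\ell}$, where the Hermitian operator $V_\ell$ is a function of $U_\ell$ and so commutes with the total charges. Let $\sigma$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
\[
U(B)=\bigotimes_\ell\bigotimes_{m=0}^{n-1}\exp\big[-i\,\sigma\big(nc_\ell(B)-m\big)V_\ell\big].
\]
For each $\ell$, there are $\lfloor nc_\ell\rfloor$ factors equal to $U_\ell$ and at most one further factor different from the identity. The GF of the latter is bounded in $\|\cdot\|_i$ independently of $n$, by compactness of $[0,1]$. Thus \eqref{Gprop} gives $\Gamma_{U(B)}=n\sum_\ell c_\ell(B)\Gamma_{U_\ell}+O(1)$, and \eqref{stage} holds for large $n$.

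We now take one channel with $\nu=1$, together with its twin, and arrange the sites in successive stages. Stage $i$ consists of $m_i\geqslant1$ sites carrying $U^{(i)}$, each at the distance $n_i$ from the previous site (or from the origin, for the very first one). It ends at $t_i=\sum_{l\leqslant i}m_ln_l$. We choose $m_i$ so large that
\begin{equation}\label{long}
\frac{t_i}{i}\geqslant1+n_{i+1}+\sup_{0\leqslant z\leqslant1}\Big\|\ln\Big(1-z+z\,e^{-\Gamma_{U^{(i+1)}}}\Big)\Big\|_i .
\end{equation}

If $t_i\leqslant t-1/2<t_{i+1}$, the site $\kappa+1$ in \eqref{Ft} belongs to stage $i+1$. By \eqref{long}, the last term of \eqref{Ft} then has a norm $\|\cdot\|_i$ of at most $t/i$, and $|x_\kappa/t-1|\leqslant1/i$. The sum in \eqref{Ft}, divided by $x_\kappa$, is a weighted average of the functions $\Gamma_{U^{(l)}}/n_l$. The weight of any fixed stage in this average tends to zero as $t\to\infty$. In view of \eqref{stage}, $\mathcal F_t/t$ therefore converges to $Q/2$ in every norm $\|\cdot\|_l$. Finally, \eqref{Qt} and the FR give
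\[
Q_t(B)\to\tfrac12\big[Q(B)+Q(-B)^*\big]=Q(B).\qedhere
\]
\end{proof}

\subsection{Homogeneous chains}\label{ss:hom}

The chain of theorem~\ref{t:main} is not translation invariant, since its collisions become more accurate along the line. This feature is not needed to reproduce finitely many quantities exactly, as we now show.

\begin{theorem}\label{t:hom}
Let $Q$ be strictly admissible. Fix finitely many points $(\lambda,\theta)$, a compact set $K$, an order $N$, and $b,\epsilon>0$. There is a homogeneous chain, with smooth velocities $\nu_{\rm c}(B)$, whose GF $Q'$ has the following properties for all $|B|\leqslant b$. Its derivatives in $\lambda$ and $\theta$ up to order $N$ equal those of $Q$ at the given points, and $\|Q'-Q\|_{N,K}<\epsilon$.
\end{theorem}

\begin{proof}
We enlarge the set of points and $K$ so that both are invariant under $\lambda\to A-\lambda$ and $K$ contains the points. Let $\mathcal Df$ be the list of the derivatives of $f$ up to order $N$ at these points. We choose $f_1,\dots,f_d\in\mathcal V$ whose images form a basis of the finite-dimensional space $\mathcal{DV}$. Multiplying them by a cutoff, we may assume that they have compact support. We also set $f_0=-\sum_{l\geqslant1}f_l$.

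Fix a field $B_0$. For small $\delta>0$, the functions $Q(B_0)+\delta f_l$ belong to $\mathcal C$, because $Q$ is strictly admissible. Their images are the vertices of a simplex of $\mathcal{DV}$ with barycenter $\mathcal DQ(B_0)$. By proposition~\ref{p:dense}, we can replace them with functions $\Gamma_{U_l}/n_l\in\mathcal V$ that are so close that $\mathcal DQ(B_0)$ remains in the interior of the new simplex. For $B$ near $B_0$, the barycentric coordinates of $\mathcal DQ(B)$ are then positive and smooth. The corresponding convex combination of the $\Gamma_{U_l}/n_l$ has the same image as $Q(B)$. It is as close to $Q(B)$ as we wish in $\|\cdot\|_{N,K}$ if $\delta$, the approximation errors and the neighborhood of $B_0$ are small.

A finite partition of unity on the ball $|B|\leqslant b$ now yields $R(B)=2\sum_{\rm c}\nu_{\rm c}(B)\Gamma_{U_{\rm c}}$, with smooth $\nu_{\rm c}\geqslant0$, such that $\mathcal DR(B)=\mathcal DQ(B)$ and $R(B)$ is arbitrarily close to $Q(B)$. By \eqref{Qhom}, the associated chain has the GF $Q'=\frac12[R(B)+R(-B)^*]$. The operation $*$ is a linear change of variables that preserves the points and $K$. Since $Q=\frac12[Q(B)+Q(-B)^*]$, both properties pass from $R$ to $Q'$.
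\end{proof}

\section{Independent quantities}\label{s:indep}

Theorems~\ref{t:main} and~\ref{t:hom} reduce questions about microreversible dynamics to questions about concave functions. We answer them first for the response coefficients about equilibrium, and then for the cumulants at finite affinities. Both cases use the following extension property, in which $\xi$ stands for parameters such as $\theta_r$ and $B$.

\begin{lemma}\label{l:ext}
Let $F(u,v,\xi)$ be smooth near $(0,0,\xi_0)$ and vanish when $u=0$ or $v=0$. Let $u\cdot L(\xi)v$ be its part of degree two, and suppose that $L+L^\tp$ is positive definite at $\xi_0$. For $\xi$ near $\xi_0$, there is a smooth function $\tilde F$, defined for all $(u,v)$, that vanishes when $u=0$ or $v=0$ and equals $F$ on a fixed neighborhood of $u=v=0$. Moreover, $\tilde F(\lambda,A-\lambda,\xi)$ has a negative definite Hessian in $\lambda$ everywhere.
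\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth compactly supported cutoff equal to $1$ near the origin, and set
\[
\tilde F=u\cdot Lv+\zeta(u/\delta,v/\delta)\,(F-u\cdot Lv).
\]
The Hessian in $\lambda$ of the first term is $-(L+L^\tp)$. Since $F-u\cdot Lv$ vanishes to third order at the origin, the Hessian of the second term is $O(\delta)$, uniformly for $\xi$ near $\xi_0$. It suffices to take $\delta$ small.
\end{proof}

\subsection{Response coefficients of arbitrary order}

Here $\theta_r$ is fixed, as in \cite{BG19}. Concavity and \eqref{low2} require the matrix $L_{\alpha|\beta}+L_{\beta|\alpha}=-Q_{\alpha\beta}$ to be positive semidefinite. When it is definite, no other restriction exists.

\begin{theorem}\label{t:jets}
Let $L_{\ba|\bb}(B)$, $p,q\geqslant1$, be any smooth functions of $B$ that are symmetric within each group of subscripts and satisfy $L_{\ba|\bb}(B)=L_{\bb|\ba}(-B)$. Suppose that $L_{\alpha|\beta}+L_{\beta|\alpha}$ is positive definite. Then there is a collision chain that has exactly these coefficients, at all orders and all fields. For any $N$ and $b$, those with $p+q\leqslant N$ and $|B|\leqslant b$ are also the coefficients of a homogeneous chain.
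\end{theorem}

No condition is imposed on the growth of the coefficients with the order.

\begin{proof}
We set the coefficients with $p=0$ or $q=0$ to zero. Borel's lemma with parameters states that any formal power series whose coefficients are smooth in the parameters is the Taylor series of a smooth function \cite{Hor}. Near any field $B_0$, it provides a function $F(u,v,B)$ with the prescribed derivatives at $u=v=0$. Subtracting $F(u,0,B)+F(0,v,B)$, whose Taylor series vanishes, we may assume that $F=0$ when $u=0$ or $v=0$.

We apply lemma~\ref{l:ext} and glue the resulting functions with a partition of unity in $B$. This gives a normalized function $\tilde Q$, independent of $\theta_r$, that vanishes at $\lambda=A$ and has a negative definite Hessian and the prescribed coefficients. The function $\frac12[\tilde Q(B)+\tilde Q(-B)^*]$ is strictly admissible, and it has the same coefficients by the assumed symmetry. We conclude with theorems~\ref{t:main} and~\ref{t:hom}.
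\end{proof}

Counting the free coefficients, we obtain

\begin{corollary}\label{c:count}
At a pair of fields $\pm B\neq0$, the number of independent quantities of total order $N\geqslant1$ is
\begin{equation}\label{dN}
d_N=\binom{N+2\chi-1}{N}-2\binom{N+\chi-1}{N}.
\end{equation}
At $B=0$ it is $d_N/2$ for odd $N$, and $\frac12\big[d_N+\binom{N/2+\chi-1}{N/2}\big]$ for even $N$. All the independent quantities with $N\geqslant3$ can be given arbitrary real values simultaneously, for any Onsager matrix with a positive definite symmetric part.
\end{corollary}

\begin{proof}
The number of monomials of degree $N$ in $(u,v)$ that involve both $u$ and $v$ is $d_N$. Their coefficients at $B$ determine those at $-B$ by \eqref{recip}. Any choice of them at a field $B_0\neq0$ extends to all fields as $\phi(B)L_{\ba|\bb}+\phi(-B)L_{\bb|\ba}$, where $0\leqslant\phi\leqslant1$ is smooth, $\phi(B)+\phi(-B)=1$ and $\phi(B_0)=1$. Theorem~\ref{t:jets} then applies. At $B=0$ we count the orbits of the monomials under the exchange of $u$ and $v$, and take the coefficients independent of the field.
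\end{proof}

This also sharpens the list of independent quantities given in \cite{BG19}. That list retains one of the two parts, symmetric or antisymmetric in $B$, of every $Q_{\ba,\bb}$ with $m\geqslant1$. It thus has $d_N+\binom{N+\chi-1}{N}$ elements at the total order $N$. The excess comes from the antisymmetric relations with $m=0$. These appear in \cite{BG19}, but their left-hand sides vanish by normalization, so that they constrain the listed quantities themselves. For instance, the field-antisymmetric part of $Q_{\alpha,\beta}+Q_{\beta,\alpha}$ must vanish. For two currents and $N=2,3,4$, the list has $7$, $16$ and $30$ elements, of which $4$, $12$ and $25$ are independent.

\subsection{Cumulants far from equilibrium}

In practice one measures a few cumulants over a wide range of affinities. Let us consider those of order at most $k$. They must satisfy the relations \eqref{recip} with $p,q\leqslant k$. Concavity further requires a positive semidefinite noise matrix and, since $0=Q(A,\theta;B)\leqslant A\cdot J$, the second law $A\cdot J\geqslant0$. With strict inequalities, these conditions are sufficient.

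\begin{theorem}\label{t:func}
Let $k\geqslant1$, and let $C_{\alpha_1\cdots\alpha_m}(\theta;B)$, $1\leqslant m\leqslant k$, be smooth symmetric tensors on $\Omega\times\R^3$. Define $L_{\ba|\bb}$ for $p\leqslant k$ by \eqref{LQ}, with the $C$'s in place of the cumulants and a vanishing cumulant of order zero. Assume that, for all $B$:
\begin{itemize}
\item[(a)] at every point of $\Omega$ with $A=0$, the relations \eqref{recip} hold for $0\leqslant p,q\leqslant k$, and $L_{\alpha|\beta}+L_{\beta|\alpha}$ is positive definite;
\item[(b)] at every point with $A\neq0$, we have $\sum_\alpha A_\alpha C_\alpha>0$ and, if $k\geqslant2$, the matrix $-C_{\alpha\beta}$ is positive definite.
\end{itemize}
Then there is a collision chain whose first $k$ cumulants equal the $C$'s on all of $\Omega\times\R^3$.
\end{theorem}

\begin{proof}
Let $\mathcal T(\lambda,\theta;B)$ be the polynomial of degree at most $k$ in $\lambda$, without constant term, whose derivatives at $\lambda=0$ are the $C$'s. We look for a smooth function $\tilde Q$ with a negative definite Hessian that agrees
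\begin{equation}\label{two}
\text{with }\mathcal T(B)\text{ at }\lambda=0\quad\text{and}\quad\text{with }\mathcal T(-B)^*\text{ at }\lambda=A,
\end{equation}
up to order $k$ in $\lambda$. The function $\frac12[\tilde Q(B)+\tilde Q(-B)^*]$ is then strictly admissible with the required cumulants, and theorem~\ref{t:main} applies. At fixed $(\theta,B)$, the conditions on $\tilde Q$ are preserved by convex combinations. By a partition of unity, it is thus enough to construct $\tilde Q$, for all $\lambda$, near each point $(\theta,B)$. We distinguish two cases.

Suppose first that $A=0$ at this point. We regard $F_1=\mathcal T(B)$ and $F_2=\mathcal T(-B)^*$ as functions of $(u,v)$, with the parameters $\xi=(\theta_r,B)$. Let $\Pi_u$ be the Taylor truncation at order $k$ in $u$ about $u=0$, at fixed $v$, and define $\Pi_v$ similarly. These projections commute, and the relations in (a) state precisely that $\Pi_u\Pi_vF_1=\Pi_u\Pi_vF_2$. The usual blending formula
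\[
F=\Pi_uF_1+\Pi_vF_2-\Pi_u\Pi_vF_1
\]
therefore gives $\Pi_uF=\Pi_uF_1$ and $\Pi_vF=\Pi_vF_2$. Hence all the derivatives up to order $k$ of $F-F_1$ vanish on $u=0$, and those of $F-F_2$ vanish on $v=0$. This implies \eqref{two}. The function $F$ satisfies the hypotheses of lemma~\ref{l:ext}, and its extension still satisfies \eqref{two} for small $A$.

Suppose now that $A\neq0$. Let $\Sigma$ be the matrix $-C_{\alpha\beta}$, or the identity if $k=1$, and set
\[
f=\sum_\alpha C_\alpha\lambda_\alpha-\delta^2\Big(\sqrt{1+\lambda\cdot\Sigma\lambda/\delta^2}-1\Big).
\]
This function has a negative definite Hessian and agrees with $\mathcal T$ at $\lambda=0$ up to order $\min(k,2)$. For small $\delta$, it is positive at $\lambda=A$ by (b). If $k\geqslant3$, we add to it $\zeta(\lambda/\delta')(\mathcal T-f)$, where $\zeta$ is a cutoff equal to $1$ near the origin. As in lemma~\ref{l:ext}, the Hessian changes by $O(\delta')$, and only near $\lambda=0$. For small $\delta'$, the previous properties are thus kept, and the agreement now holds up to order $k$.

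Let $f_1$ be the resulting function, and let $f_2$ be the image under $*$ of the one constructed at $-B$. We have $f_1=0<f_2$ at $\lambda=0$, and $f_2=0<f_1$ at $\lambda=A$. We take the smoothed minimum
\[
\tilde Q=\tfrac12\big[f_1+f_2-\rho(f_1-f_2)\big],
\]
where $\rho$ is smooth and convex and $\rho(x)=|x|$ outside a small interval around $0$. Then $\tilde Q=f_1$ near $\lambda=0$ and $\tilde Q=f_2$ near $\lambda=A$, which gives \eqref{two}. Since $|\rho'|\leqslant1$ and $\rho''\geqslant0$, the Hessian of $\tilde Q$ is bounded above by a convex combination of those of $f_1$ and $f_2$, so it is negative definite. All these choices can be made uniformly in a neighborhood of the point considered.
\end{proof}

The GF built in this proof is strictly admissible. By theorem~\ref{t:hom}, a homogeneous chain therefore approximates the same cumulants on any compact set, and reproduces them exactly at finitely many values of $\theta$. For $k=1$, we obtain

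\begin{corollary}
Let $J(\theta;B)$ be smooth, with $A\cdot J>0$ for $A\neq0$. Suppose that the matrix $\partial J_\alpha/\partial A_\beta$ at $A=0$ obeys the Onsager-Casimir relations and has a positive definite symmetric part. Then $J$ is the mean current of a microreversible system.
\end{corollary}

\noindent Indeed, the remaining condition, $J=0$ at $A=0$, follows from the inequality $A\cdot J>0$ by continuity.

There is thus no general nonlinear reciprocity relation for the mean currents alone. For $k=2$, the only general equalities involving the currents and the noise are \eqref{low1}--\eqref{low4}. More generally, every relation among the first $k$ cumulants follows from relations at equilibrium of total order at most $2k$, and none survives at a nonzero affinity.

\section{Conclusion}\label{s:conc}

In this paper, we determined the constraints that microreversibility places on the long-time statistics of currents in a magnetic field. A smooth function is the cumulant GF of a microreversible system if and only if it is normalized, is concave in the counting parameters and obeys the FR. The proof rests on collisions that estimate the state of the reservoirs, and on a decomposition of the global detailed balance relation into polynomial identities that keeps these collisions exactly reversible.

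It follows that the hierarchy analyzed in \cite{BG19} is complete. The quantities left free by the FR and by normalization, which are counted by \eqref{dN}, are also left free by the dynamics. Beyond the second order they obey no inequality, provided that the equilibrium noise matrix is positive definite. When only the first $k$ cumulants are considered, the hierarchy reduces to finitely many relations, and these are sufficient arbitrarily far from equilibrium.

The scope of these results is set by the hypothesis \eqref{micro}. Our Hamiltonians are idealized: the collisions involve many bodies, the pointers have a linear dispersion that is unbounded below, and the field enters as a parameter of the couplings. We did not treat nonsmooth GFs, nor the degenerate cases of theorems~\ref{t:jets} and~\ref{t:func} in which an inequality is saturated. Any further general relation or bound must therefore rely on some assumption other than microreversibility. It would be interesting to know which constraints appear when the interactions are restricted, for instance to two-body forces between electrons.

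\appendix
\section{Proof of lemma~\ref{l:dist}}

We first build weights whose GF is close to $f$, and then tilt them so as to enforce \eqref{IFT}. Adding to $f$ the function $\delta\,\lambda\cdot(A-\lambda)\in\mathcal C$, with small $\delta>0$, we may assume that its Hessian in $\lambda$ is at most $-2\delta$. Let $K'\subset\Omega$ be a compact neighborhood of the projection of $K$. Let $K''=\{|\lambda|\leqslant R\}\times K'$, where $R$ exceeds $1+|\lambda|$ on $K$ and $1+|A|$ on $K'$.

The map $\lambda\mapsto x_*=\nabla_\lambda f$ is a diffeomorphism of $\R^\chi$. The Legendre transform
\[
I(x,\theta)=\max_\lambda\,[f(\lambda,\theta)-\lambda\cdot x]
\]
is hence smooth, with a positive definite Hessian in $x$. The function $I+\lambda\cdot x-f$ and its gradient in $x$ vanish at $x_*$. Taylor's formula thus gives
\[
I(x_*+z,\theta)+\lambda\cdot(x_*+z)-f(\lambda,\theta)=z\cdot H(z,\lambda,\theta)\,z,
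\]
where the matrix $H=\int_0^1(1-\sigma)\nabla_x^2I(x_*+\sigma z,\theta)\,d\sigma$ is smooth and positive definite.

Let $\psi\geqslant0$ be smooth, even and compactly supported, and equal to $1$ on an open ball centered at the origin that contains $x_*(K'')$. We define
\[
w_\Delta(\theta)=n^{-\chi/2}\,\psi(\Delta/n)\,e^{-nI(\Delta/n,\theta)},\qquad
\Psi_n(\lambda,\theta)=-\frac1n\ln\sum_{\Delta\in\Z^\chi}w_\Delta\,e^{-\lambda\cdot\Delta}.
\]
The set $S=\{\Delta:\psi(\Delta/n)>0\}$ is finite, symmetric and independent of $\theta$. For large $n$, it contains $0$ and the $e_\alpha$. With
\[
F_n(\xi)=\psi(x_*+\xi/\sqrt n)\,\exp\big[-\xi\cdot H(\xi/\sqrt n,\lambda,\theta)\,\xi\big]
\]
and $\hat F_n(k)=\int F_n(\xi)e^{-ik\cdot\xi}d\xi$, Poisson's summation formula yields
\begin{equation}\label{poisson}
e^{n(f-\Psi_n)}=n^{-\chi/2}\sum_{\Delta\in\Z^\chi}F_n\Big(\frac{\Delta-nx_*}{\sqrt n}\Big)
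=\sum_{m\in\Z^\chi}e^{-2\pi i\,n\,m\cdot x_*}\,\hat F_n(2\pi\sqrt n\,m).
\end{equation}

On the support of $F_n$, the argument $\xi/\sqrt n$ stays in a fixed compact set. There $H$ is uniformly positive definite and has bounded derivatives. Each derivative of $F_n$ with respect to $\xi$, $\lambda$ and $\theta$ is therefore bounded by $Ce^{-c|\xi|^2}$, with $c>0$, uniformly in $n$ and on $K''$.

Consequently, the derivatives of order $l$ in $(\lambda,\theta)$ of a term $m\neq0$ in \eqref{poisson} are $O\big((n|m|)^l(\sqrt n|m|)^{-l'}\big)$ for every $l'$. The sum of these terms thus tends to zero with all its derivatives. The term $m=0$ equals $\int F_n\,d\xi$. It has bounded derivatives, and it is bounded away from zero because $\psi=1$ near $x_*$. Taking the logarithm of \eqref{poisson}, we find
\begin{equation}\label{lap}
\|\Psi_n-f\|_{l,K''}=O(1/n)\qquad\text{for every }l .
\end{equation}

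We now look for a vector $\eta_n(\theta)$ that solves
\begin{equation}\label{tilt}
\mathcal E_n(\eta,\theta)\equiv\int_0^1\big[\nabla_\lambda\Psi_n(\eta+\sigma A,\theta)-\nabla_\lambda f(\sigma A,\theta)\big]\,d\sigma=0 .
\end{equation}
By \eqref{lap}, for large $n$ and $|\eta|\leqslant1$, the vector $\mathcal E_n$ is the gradient in $\eta$ of a function whose Hessian is at most $-\delta$. All the derivatives of $\mathcal E_n$ are bounded, and $\mathcal E_n(0,\theta)$ is $O(1/n)$ together with its derivatives in $\theta$. Equation \eqref{tilt} hence has a unique solution in the unit ball, and this solution is $O(1/n)$. It is smooth by the implicit function theorem. Differentiating \eqref{tilt} repeatedly shows that each derivative of $\eta_n$ is $O(1/n)$ as well.

Finally, we set $P_\Delta=w_\Delta\,e^{-\eta_n\cdot\Delta+n\Psi_n(\eta_n,\theta)}$, so that
\begin{equation}\label{final}
-\frac1n\ln\sum_{\Delta\in S}P_\Delta\,e^{-\lambda\cdot\Delta}=\Psi_n(\lambda+\eta_n,\theta)-\Psi_n(\eta_n,\theta).
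\end{equation}
The right-hand side converges to $f$ in the norm $\|\cdot\|_{N,K}$, and it vanishes at $\lambda=0$. At $\lambda=A$, the scalar product of \eqref{tilt} with $A$ shows that it equals $f(A,\theta)-f(0,\theta)=0$. These two values give \eqref{IFT}, which completes the proof. \hfill$\square$

\end{document}
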